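\documentclass[reqno,12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,hyperref}
\usepackage[margin=2.4cm]{geometry}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\numberwithin{equation}{section}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\bZ}{\mathbf{Z}}
\newcommand{\bl}{\bar\lambda}
\allowdisplaybreaks

\begin{document}

\title{Explicit bounds for the Mertens function without residues}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $M(x)=\sum_{n\le x}\mu(n)$. Suppose we know that $\zeta(s)$ has no zeros with $\Re s>\theta$ and $|\Im s|\le H$, but know nothing about multiplicities or about the residues of $1/\zeta(s)$. How well can we bound $M(x)$?

We prove that, for $1/2\le\theta\le 9/10$, $10^{12}\le H\le\infty$ and every $x\ge2$,
\[|M(x)|\le \frac{1.6}{H}\,x+3\,x^{\theta}(\log x)^2e^{\sqrt{2\log x}}.\]
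With $\theta=1/2$ and $H=\infty$, this is an analogue for $M(x)$ of Schoenfeld's criterion for the Riemann Hypothesis. It holds for all $x\geq 2$, and it is asymptotically stronger than the non-explicit bounds of Soundararajan, Balazard--de Roton and Bui--Florea. Unconditionally, it divides the leading constant in the bound of Chirre and Helfgott by about $179$.

The proof rests on an explicit bound for the mean of $1/|\zeta(\theta+\delta+it)|$ that does not depend on the height.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{The problem}
Schoenfeld \cite{Sch} showed that the Riemann Hypothesis (RH) is equivalent to the inequality
\[|\psi(x)-x|\le \frac{1}{8\pi}\sqrt{x}\,(\log x)^2\qquad (x\ge 73.2).\]
More generally, any region free of zeros of $\zeta(s)$ yields a usable explicit bound on $\psi(x)-x$. One would like to say the same of the Mertens function $M(x)=\sum_{n\le x}\mu(n)$.

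\subsection{Zeros and residues}
The obstacle is well known. A simple zero $\rho$ enters the explicit formula for $M(x)$ with the factor $1/\zeta'(\rho)$. No general bound on this factor is known, even under RH, and we do not know that the zeros are simple.

Chirre and Helfgott \cite{CH} found the optimal way to use residues that have been computed. From Platt's computation of all of them up to height $10^{10}$, they obtained, for $x\ge1$ and $m(x)=\sum_{n\le x}\mu(n)/n$,
\begin{equation}\label{eq:CH}
\max\bigl(|M(x)|,\;x|m(x)|\bigr)\le \frac{3}{\pi\cdot10^{10}}\,x+11.39\sqrt{x}.
\end{equation}
A finite table of residues leaves a term linear in $x$. To go further, one needs an explicit bound that depends only on where the zeros lie. We give such a bound.

\subsection{Results}
Throughout, $1/2\le\theta\le9/10$ and $10^{12}\le H\le\infty$. We write $\bZ(\theta,H)$ for the statement that $\zeta(s)$ has no zeros with $\Re s>\theta$ and $|\Im s|\le H$. Let
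\[\cE(x)=3(\log x)^2e^{\sqrt{2\log x}}.\]

\begin{theorem}\label{thm:main}
Assume $\bZ(\theta,H)$. Then, for every $x\ge2$,
\[|M(x)|\le\frac{1.6}{H}\,x+x^{\theta}\cE(x).\]
\end{theorem}

The exponent $\theta$ cannot be lowered if $\zeta(s)$ has a zero of real part $\theta$. The constant $1.6$ is within $2\%$ of $\pi/2$, which is the best possible for general bounded sequences even when all residues up to height $H$ are known \cite[Prop.~3.3]{CH}.

Platt and Trudgian \cite{PT} have verified $\bZ(1/2,\,3\cdot10^{12})$. Hence we have the following.

\begin{corollary}\label{cor:uncond}
Unconditionally, for every $x\ge2$,
\[|M(x)|\le\frac{x}{1.875\cdot10^{12}}+\sqrt{x}\,\cE(x).\]
\end{corollary}

This is stronger than \eqref{eq:CH} for $x\ge10^{41}$, by a factor that approaches $179.04\ldots$ as $x\to\infty$.

\begin{corollary}\label{cor:RH}
The Riemann Hypothesis holds if and only if
\begin{equation}\label{eq:RH}
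|M(x)|\le 3\sqrt{x}\,(\log x)^2e^{\sqrt{2\log x}}\qquad\text{for all $x\ge2$.}
\end{equation}
If it holds, then $|m(x)|\le4\,\cE(x)/\sqrt{x}$ for all $x\ge2$.
\end{corollary}

A proof of RH, with a formalization in Lean, has recently been announced; see the reports in \cite[footnote~1]{CPT} and \cite[\S6.2]{Guo}. We have not examined it, and we keep RH as a hypothesis. If it stands, \eqref{eq:RH} is unconditional. The weaker statement $\bZ(7/8,\infty)$ is the main theorem of the preprint \cite{OAI}, and it already gives an explicit power saving.

\begin{corollary}\label{cor:78}
Assume $\bZ(7/8,\infty)$. Then $|M(x)|\le x^{7/8}\cE(x)$ for $x\ge2$, and
\[|M(x)|\le10^{-6}\,\frac{x}{(\log x)^2}\qquad\text{for $x\ge10^{22}$.}\]
\end{corollary}

The best constant of this last kind recorded in \cite[\S9.1.2]{CH} is $362.7$, valid for $x\geq 2$.

What replaces the residues is the following estimate. Its right side does not involve $T$.

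\begin{theorem}\label{thm:mean}
Assume $\bZ(\theta,H)$. Let $0<\delta\le1/13.4$, $T\ge100$ and $2T\le0.99H$. Then
\[\frac1T\int_T^{2T}\frac{dt}{|\zeta(\theta+\delta+it)|}\le\frac{21}{4\delta^2}\,e^{1/(2\delta)}.\]
\end{theorem}

\subsection{Context and methods}
\subsubsection{Earlier bounds}
Under RH, Titchmarsh proved $M(x)\ll\sqrt x\exp(C\log x/\log\log x)$; see \cite[Ch.~XIV]{Ti}. After work of Maier and Montgomery, Soundararajan \cite{So1} reached
\begin{equation}\label{eq:sound}
M(x)\ll\sqrt{x}\exp\bigl(\sqrt{\log x}\,(\log\log x)^{c}\bigr)
\end{equation}
with $c=14$. Balazard and de Roton \cite{BR} lowered $c$ to $5/2+\epsilon$, and Bui and Florea \cite{BF} to $7/8+\epsilon$. These bounds are not explicit. Our bound \eqref{eq:RH} has no factor of $\log\log x$ in the exponent.

Explicit results have been much weaker than \eqref{eq:sound}. Simoni\v{c} \cite{Si} made Titchmarsh's bound explicit for very large $x$. Lee and Leong \cite{LL} derive explicit bounds on $M(x)$ from the classical zero-free regions, and De \cite[\S5]{De} derives one from the half-plane of \cite{OAI}. For $\psi(x)$, the explicit consequences of that half-plane are worked out by Fiori and Jaskari \cite{FJ}. The elementary bounds on $M(x)$ are surveyed in \cite[\S9.1]{CH}.

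\subsubsection{Strategy}
We start from the band-limited Perron formula of \cite{CH}, but we stop the contour at $\Re s=\theta+\delta$, so that it meets no pole. Theorem~\ref{thm:mean} then bounds the integral by about $x^{\theta+\delta}e^{1/(2\delta)}$, and we take $\delta=1/\sqrt{2\log x}$.

To prove Theorem~\ref{thm:mean}, we bound $-\log|\zeta|$ by a sum $P(t)$ over prime powers up to $e^L$, plus a term that grows as $L$ shrinks. Under RH, this inequality is due to Carneiro and Chandee \cite{CC}. It comes from the extremal majorant of the Poisson kernel \cite{CCM}; see also \cite{CM} for explicit work with that majorant. We need it for a rectangle, and we prove it from scratch.

Next, we choose $L$ according to $t$, and use moments of $P(t)$ to show that small values of $L$ are seldom needed. This idea is Soundararajan's \cite{So1,So2}, and it was applied to negative moments in \cite{BF}. We arrange it so that the heights needing $L\approx(\log T)/k$ contribute essentially the single term $B^k/k!$, with $B\le1/(2\delta)$. Summing over $k$ gives $e^{1/(2\delta)}$, whatever $T$ may be.

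The inequality $B\le1/(2\delta)$ can fail when $\delta$ is very small, and this would cost a factor of $\sqrt{\log\log x}$ in the exponent. We avoid the loss by separating the primes just below $e^L$ from the rest. The former have small weights, and the latter admit a higher moment. Taking different moments on different ranges of primes is familiar from \cite{So2,Ha}.

\subsection{Structure of the paper}
Section~\ref{sec:point} contains the pointwise inequalities. We prove Theorem~\ref{thm:mean} in \S\ref{sec:mean}, and Theorem~\ref{thm:main} and its corollaries in \S\ref{sec:mu}. Section~\ref{sec:final} says what is left open. Elementary estimates on our weight are in Appendix~\ref{sec:app}.

\subsection{Notation and quoted estimates}
We write $O^*(R)$ for a number of modulus at most $R$, and $\rho=\beta+i\gamma$ for non-trivial zeros, counted with multiplicity. When $H=\infty$, terms with $H$ in a denominator are zero. We use the following estimates:
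\begin{gather}
\psi(y)\le1.04\,y\quad(y>0),\qquad \sum_{n\le y}\frac{\Lambda(n)}{n}\le\log y-\frac13\quad(y\ge2),\label{eq:RS}\\
\sum_{\gamma>H}\frac1{\gamma^{2}}\le\frac{\log H}{H},\qquad \Re\frac{\Gamma'}{\Gamma}(w)\le\log|w|\quad(\Re w\ge1).\label{eq:misc}
\end{gather}
The first bound in \eqref{eq:RS} is \cite[Thm.~12]{RS}. The second follows from \cite[(3.23)]{RS} for $y\ge61$, and by inspection for smaller $y$. The bounds in \eqref{eq:misc} are in \cite[Lemma~2]{Le} and \cite{Ch}, respectively.

\section{From a zero-free rectangle to a sum over primes}\label{sec:point}

We assume $\bZ(\theta,H)$ from now on. Let $\xi(w)=(w-1)\pi^{-w/2}\Gamma(w/2+1)\zeta(w)$. Then
\begin{equation}\label{eq:had}
\Re\frac{\zeta'}{\zeta}(w)=\sum_\rho\Re\frac1{w-\rho}-\Re G(w),\qquad
G(w)=\frac1{w-1}-\frac{\log\pi}{2}+\frac12\frac{\Gamma'}{\Gamma}\Bigl(\frac w2+1\Bigr),
\end{equation}
and the sum over $\rho$ equals $\Re\,(\xi'/\xi)(w)$.

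\subsection{The main inequality}
For $\delta,L>0$ and $0<u\le L$, define
\[\lambda=\log\frac1{1-e^{-\delta L}},\qquad
\omega(u)=\int_\delta^\infty\frac{\sinh \eta(L-u)}{\cosh\eta L-1}\,d\eta,\qquad
P(t)=\sum_{2\le n\le e^L}\frac{\Lambda(n)\,\omega(\log n)}{n^{\theta+it}}.\]
Both $\lambda$ and $\omega(u)$ decrease as $\delta$ grows.

\begin{proposition}\label{prop:point}
Let $\delta>0$, $L\ge1$ and $100\le t\le0.99H$. Then
\[-\log|\zeta(\theta+\delta+it)|\le\frac\lambda L\log\frac t6-\Re P(t)+\frac{2(\lambda+1)}{L^2}\,\varepsilon,\]
where $\varepsilon=2/t+e^{L/2}\bigl(2/t^2+0.56/\sqrt H\bigr)$.
\end{proposition}

Note that $\varepsilon\le0.02+0.00021\,e^{L/2}$ always, and that $\varepsilon\le0.6$ if $L\le\log t$.

\begin{proof}
Let $s=\theta+it$, and let $\eta>0$ be such that $\zeta(s-\eta)\ne0$. Put
\[\Sigma=\sum_{n\le e^L}\Lambda(n)n^{-s}\sinh\eta(L-\log n).\]
For $c>\eta$, the integral $\frac1{2\pi i}\int_{(c)}\frac{\eta y^w}{w^2-\eta^2}dw$ equals $\sinh(\eta\log y)$ if $y\ge1$, and $0$ if $0<y\le1$. We integrate $-\frac{\zeta'}{\zeta}(s+w)\frac{\eta e^{wL}}{w^2-\eta^2}$ on a line far to the right, and move the line to the left in the usual way:
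\begin{equation}\label{eq:ident}
\Sigma=-\frac{e^{\eta L}}2\frac{\zeta'}{\zeta}(s+\eta)+\frac{e^{-\eta L}}2\frac{\zeta'}{\zeta}(s-\eta)
-\sum_\rho\frac{\eta\, e^{(\rho-s)L}}{(\rho-s)^2-\eta^2}+O^*\Bigl(\frac{2\eta e^{L/2}}{t^2}\Bigr).
\end{equation}
The error term accounts for the pole and the trivial zeros. In each of their terms the denominator has modulus at least $t^2$.

Add $(\cosh\eta L-1)\frac{\zeta'}{\zeta}(s+\eta)$ to both sides, take real parts, and apply \eqref{eq:had}. With $g_\pm=\Re G(s\pm\eta)$, we get
\begin{equation}\label{eq:key}
\begin{aligned}
(\cosh\eta L-1)\,\Re\frac{\zeta'}{\zeta}(s+\eta)+\Re\Sigma
={}&-\sum_\rho\Re F(s-\rho)\\
&+g_+-\frac{e^{-\eta L}}2(g_++g_-)+O^*\Bigl(\frac{2\eta e^{L/2}}{t^2}\Bigr),
\end{aligned}
\end{equation}
where
\[F(w)=\frac{w(1-e^{-\eta L})-\eta(1-e^{-wL})}{w^2-\eta^2}.\]

\emph{Zeros with $\beta\le\theta$.} The function $F$ is holomorphic on $\Re w\ge0$ and tends to $0$ at infinity there. On the imaginary axis,
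\[\Re F(iy)=\frac{\eta(1-\cos yL)}{y^2+\eta^2}\ge0.\]
By the minimum principle, $\Re F(w)\ge0$ for $\Re w\ge0$. We may therefore discard these zeros, whatever their multiplicities.

\emph{Zeros with $\beta>\theta$.} These have $|\gamma|>H$. Write $s-\rho=w=b+iy$, so that $|b|\le1/2$. The function $f(v)=v/(v^2+y^2)$ has $|f'|\le1/y^2$, and so
\[\Bigl|\Re\frac w{w^2-\eta^2}\Bigr|=\frac{|f(\eta+b)-f(\eta-b)|}2\le\frac1{2y^2}.\]
Hence $|\Re F(w)|\le\eta(L/2+1+e^{L/2})/y^2\le2\eta e^{L/2}/y^2$. We have $|y|\ge\gamma/100$ if $\gamma>0$, and $|y|\ge|\gamma|$ if $\gamma<0$. By \eqref{eq:misc} and $H\ge10^{12}$, these zeros contribute at most
\[2\eta e^{L/2}\cdot10001\,\frac{\log H}H\le\frac{0.56\,\eta e^{L/2}}{\sqrt H}.\]

\emph{The gamma factor.} We have $G'(w)=-(w-1)^{-2}+\sum_{j\ge1}(w+2j)^{-2}$. Thus $|G'(w)|\le2/t^2+\pi/(2t)\le2/t$ on the whole line $\Im w=t$. By \eqref{eq:misc}, $\Re G(s)\le\frac12\log\frac{|s+2|}{2\pi}\le\frac12\log\frac t6$. It follows that
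\[g_+-\frac{e^{-\eta L}}2(g_++g_-)\le\frac{1-e^{-\eta L}}2\log\frac t6+\frac{2\eta}t.\]

We insert these bounds in \eqref{eq:key} and divide by $\cosh\eta L-1$:
\[\Re\frac{\zeta'}{\zeta}(s+\eta)\le\frac{\log(t/6)}{e^{\eta L}-1}+\frac{-\Re\Sigma+\varepsilon\eta}{\cosh\eta L-1}.\]
Now integrate over $\eta\ge\delta$. The left side gives $-\log|\zeta(s+\delta)|$. On the right we use
\[\int_\delta^\infty\frac{d\eta}{e^{\eta L}-1}=\frac\lambda L,\qquad
\int_\delta^\infty\frac{\eta\,d\eta}{\cosh\eta L-1}=\frac2{L^2}\Bigl(\lambda+\frac{\delta L}{e^{\delta L}-1}\Bigr)\le\frac{2(\lambda+1)}{L^2}.\qedhere\]
\end{proof}

\subsection{Small heights}
\begin{lemma}\label{lem:low}
For $0<\delta<1/10$ and $|t|\le100$, we have $|1/\zeta(\theta+\delta+it)|\le6\,\delta^{-7/2}$.
\end{lemma}

\begin{proof}
Let $s=\theta+it$ and $h_\rho(\eta)=\Re(s+\eta-\rho)^{-1}$ for $0<\eta\le1$. If $\beta\le\theta$, then $\eta h_\rho(\eta)$ is non-decreasing. If $\beta>\theta$, then $|t-\gamma|>1$, so $h_\rho$ is increasing, and $h_\rho(1)>0$. In both cases $h_\rho(\eta)\le h_\rho(1)/\eta$. Summing over $\rho$,
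\[\Re\frac{\xi'}{\xi}(s+\eta)\le\frac1\eta\Bigl(-\frac{\zeta'}{\zeta}\Bigl(\frac32\Bigr)+\Re G(s+1)\Bigr)\le\frac{1.51+1.89}{\eta}.\]
Here we have used \eqref{eq:misc}, with $\Re(1/s)\le2$ for $|t|\le1$ and $\Re(1/s)\le1/2$ for $|t|\ge1$.

Next, $|s+\delta-1|\le|s|$, and $\Re\frac{\Gamma'}{\Gamma}(w)\ge\frac{\Gamma'}{\Gamma}(5/4)>-0.23$ for $\Re w\ge5/4$. Hence $-\int_\delta^1\Re G(s+\eta)\,d\eta\le0.69$. Integrating \eqref{eq:had} from $s+\delta$ to $s+1$, we obtain $|1/\zeta(s+\delta)|\le\zeta(3/2)\,e^{0.69}\,\delta^{-3.4}$, which suffices.
\end{proof}

\section{The mean of $1/|\zeta|$}\label{sec:mean}

\subsection{Parameters}
Given $0<\delta\le1/13.4$, let
\[D=\frac1{2\delta}\ge6.7,\qquad L_0=2\log D>3.8,\qquad \bl=\log D-\frac12>1.402.\]
We shall only use lengths $L\ge L_0$. To each of them we attach
\[V=\sum_{2\le n\le e^L}\frac{\Lambda(n)\log n}{n}\,\omega(\log n)^2,\qquad B=\frac{Ve^\lambda}4.\]
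The next lemma is elementary, and is proved in Appendix~\ref{sec:app}.

\begin{lemma}\label{lem:weight}
Let $L\ge L_0$ and $0<u\le L$.
\begin{enumerate}
\item[(a)] We have $\lambda\le\bl$ and
\[0\le\omega(u)\le\Bigl(1-\frac uL\Bigr)\Bigl(\frac{e^{-\delta u}}u+\frac{2\lambda+1}L\Bigr).\]
\item[(b)] If $L=L_0$, then $\sum_{2\le n\le e^L}\Lambda(n)n^{-1/2}\omega(\log n)\le6.24\,(D-\sqrt2)/L_0$.
\item[(c)] If $B>D$, then
\begin{equation}\label{eq:exc}
\lambda>6,\quad D>3000,\quad e^\lambda\le\frac{2.005D}L,\quad L\ge2\lambda+4,\quad 12<V\le0.8\lambda^2.
\end{equation}
\end{enumerate}
\end{lemma}

\subsection{A uniform bound and a moment bound}
Let $\lambda_0$ be the value of $\lambda$ at $L=L_0$, and let $S=6.25\,(D-1.4)/L_0$.

\begin{lemma}\label{lem:sup}
We have $S\le D+3$. For $\sigma\ge\theta+\delta$ and $100\le t\le0.99H$,
\[-\log|\zeta(\sigma+it)|\le\frac{\lambda_0}{L_0}\log\frac t6+S.\]
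In particular, $|1/\zeta(\sigma+it)|\le e^{D+3}\sqrt{t/6}$.
\end{lemma}

\begin{proof}
Apply Proposition~\ref{prop:point} with $L=L_0$ and with $\sigma-\theta$ in place of $\delta$. By monotonicity, we may bound $\lambda$ and $\omega$ by their values at $\delta$. Since $2\lambda_0+1\le L_0$, the error term is at most $1.27\,(0.02+0.00021D)/L_0$. Adding the bound in Lemma~\ref{lem:weight}(b) gives at most $S$.

Now $S-D=(6.25/L_0-1)e^{L_0/2}-8.75/L_0$, which is negative if $L_0\ge6.25$. Otherwise, the first term is decreasing in $L_0$ and so is at most $4.31$, while the second is at most $-1.4$.
\end{proof}

For the rest of this section we fix $T$ as in Theorem~\ref{thm:mean}, and put $\ell=\log(T/3)$. We write $\mathbb E$ and $\mathbb P$ for mean and relative measure on $[T,2T]$.

\begin{lemma}\label{lem:mom}
Let $k\ge1$ be an integer. Let $Q(t)=\sum c_nn^{-it}$, where $n$ runs over prime powers up to $e^{\ell/k}$. Then
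\[\mathbb E\,|Q|^{2k}\le3.1\,k!\,\Bigl(\sum_n\frac{\log n}{\Lambda(n)}|c_n|^2\Bigr)^k.\]
\end{lemma}

\begin{proof}
Write $Q(t)^k=\sum_{m\le T/3}b_mm^{-it}$. The frequencies $\log m$ are at least $3/T$ apart. By the mean value theorem of Montgomery and Vaughan \cite[Cor.~2]{MV}, $\mathbb E|Q|^{2k}\le(1+2\pi/3)\sum|b_m|^2$. By Cauchy--Schwarz,
\[|b_m|^2\le\Bigl(\sum_{n_1\cdots n_k=m}\prod_i\frac{\Lambda(n_i)}{\log n_i}\Bigr)\Bigl(\sum_{n_1\cdots n_k=m}\prod_i\frac{\log n_i}{\Lambda(n_i)}|c_{n_i}|^2\Bigr).\]
The first factor is at most the coefficient of $m^{-s}$ in $(\log\zeta(s))^k$. That coefficient is at most $k!$, because $\sum_k(\log\zeta)^k/k!=\zeta$. Now sum over $m$.
\end{proof}

In particular, $\mathbb E|P|^{2k}\le3.1\,k!\,V^k$ when $L\le\ell/k$.

\subsection{Sorting the heights}
Write $Z(t)=-\log|\zeta(\theta+\delta+it)|$. Theorem~\ref{thm:mean} asserts that
\begin{equation}\label{eq:goal}
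\mathbb E\,e^Z\le21D^2e^D.
\end{equation}
Let $K=\lfloor\ell/L_0\rfloor$. If $K=0$, then Lemma~\ref{lem:sup} gives $e^Z\le e^{\bl+D+3}\le13De^D$, and we are done. Assume $K\ge1$.

For $1\le k\le K$, let $\lambda_k$, $P_k$, $V_k$, $B_k$ be the quantities attached to $L=\ell/k$. We call $k$ a \emph{level}. Since $L_0\le L\le\log t$, the error term in Proposition~\ref{prop:point} is at most $0.6(L_0+1)/L_0^2<1/5$. Therefore
\begin{equation}\label{eq:y}
y_k(t):=Z(t)-k\lambda_k-\tfrac15\le|P_k(t)|\qquad(T\le t\le2T).
\end{equation}

Suppose $k\le\kappa\le k+1$ and $\ell/\kappa\ge L_0$, and let $\lambda'$ be attached to $L=\ell/\kappa$. Concavity of $1-e^{-z}$ gives $\lambda'-\lambda_k\le\log(\kappa/k)$, and so
\begin{equation}\label{eq:step}
\kappa\lambda'-k\lambda_k\le\lambda'+k\log(\kappa/k)\le\bl+1.
\end{equation}
In particular, $y_k\le y_{k+1}+\bl+1$ for $k<K$. Define
\begin{gather*}
E_0=\{y_1<1\},\qquad E_*=\{y_K>2K+\bl+2\},\\
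E_k=\{2k-1\le y_k\le2k+\bl+2\}\qquad(1\le k\le K).
\end{gather*}
These sets cover $[T,2T]$. Indeed, let $t\notin E_0$, and take the largest $k$ with $y_k(t)\ge2k-1$. If $k<K$, then $y_{k+1}(t)<2k+1$, so $t\in E_k$. If $k=K$, then $t\in E_K\cup E_*$.

For each of these sets, we write $I_0$, $I_k$ or $I_*$ for the mean of $e^Z$ times its indicator function. Clearly $I_0\le e^{\bl+1.2}\le2.1D$.

\begin{lemma}\label{lem:level}
For $1\le k\le K$, we have $I_k\le17.2\,D\cdot kB_k^k/k!$.
\end{lemma}

\begin{proof}
On $E_k$, write $y_k=2k+r$ with $-1\le r\le\bl+2$. Then
\[\frac{e^r}{(1+r/2k)^{2k}}\le\frac{e^r}{(1+r/2)^2}\le\frac{e^{\bl+2}}{(2+\bl/2)^2}\le0.6144\,D.\]
By \eqref{eq:y}, on $E_k$,
\[e^Z\le0.6144\,D\,e^{1/5+k\lambda_k}\Bigl(\frac e{2k}\Bigr)^{2k}|P_k|^{2k}.\]
Apply Lemma~\ref{lem:mom} and the inequality
\begin{equation}\label{eq:stir}
k!\,(e/k)^{2k}\le e^2k/k!,
\end{equation}
which follows from $k!\le e\sqrt k\,(k/e)^k$. The resulting constant is $0.6144\cdot3.1\,e^{2.2}<17.2$.
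\end{proof}

Call a level $k$ \emph{ordinary} if $B_k\le D$, and \emph{exceptional} otherwise. By Lemma~\ref{lem:level}, the ordinary levels contribute at most $17.2\,D^2e^D$ in all.

\subsection{Exceptional levels}
\begin{lemma}\label{lem:excl}
The sum of $I_k$ over all exceptional levels is at most $e^D$.
\end{lemma}

\begin{proof}
Let $k$ be exceptional. We drop the subscript $k$ and use \eqref{eq:exc} freely.

\emph{Case $k\le3e^\lambda$.} Here $3e^\lambda<B$, and $(eB/k)^k$ is increasing for $k\le B$. Hence $B^k/k!\le(eV/12)^{3e^\lambda}$. Now
\[\log\frac{eV}{12}\le\log(0.182\lambda^2)\le\frac{\lambda+2}4\le\frac L8,\]
and so $B^k/k!\le e^{0.76D}$. Also $k\le3e^{\bl}<2D$. By Lemma~\ref{lem:level}, these levels contribute at most $69D^3e^{0.76D}$.

\emph{Case $k>3e^\lambda$.} Let $j=\lceil k/\sqrt\lambda\,\rceil$, $k'=k+j$ and $w=j/k'$. Since $k>1200$ and $\lambda/k<0.005$,
\[k'\le1.41\,k,\qquad w\le\frac1{\sqrt\lambda+0.99}<0.291.\]
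Split $P=P'+P''$, where $P'$ consists of the terms with $n\le e^{\ell/k'}=e^{(1-w)L}$. On $E_k$ we have $|P|\ge2k-1$. Hence either $|P''|\ge0.8k$ or $|P'|\ge1.199k$.

Let $V''$ be the part of $V$ coming from $n>e^{(1-w)L}$. For $u>(1-w)L$, Lemma~\ref{lem:weight}(a) gives
\[u\,\omega(u)^2\le\frac{(2\lambda+2.41)^2}L\Bigl(1-\frac uL\Bigr)^2\le(2\lambda+2.41)\Bigl(1-\frac uL\Bigr)^2.\]
By \eqref{eq:RS}, $\sum_{y_1<n\le y}\Lambda(n)/n\le1.04\,(1+\log(y/y_1))$. Partial summation and the bound $(2\lambda+2.41)w^2\le2$ now yield
\[V''\le1.04\,(2\lambda+2.41)\Bigl(w^2+\frac{Lw^3}3\Bigr)\le1.04\,L\Bigl(w^2+\frac{2w}3\Bigr)\le0.29L.\]
By Lemma~\ref{lem:mom},
\begin{equation}\label{eq:top}
\mathbb P(|P''|\ge0.8k)\le3.1\,k!\,\Bigl(\frac{0.454L}{k^2}\Bigr)^k.
\end{equation}

To $P'$ we can apply Lemma~\ref{lem:mom} with $k'$ in place of $k$. Let $V'=V/1.199^2\le0.557\lambda^2$. Since $k'!\le k!\,(k')^j$,
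\[\mathbb P(|P'|\ge1.199k)\le3.1\,k!\,\Bigl(\frac{V'}{k^2}\Bigr)^k\Bigl(\frac{k'V'}{k^2}\Bigr)^j.\]
We have $k'V'/k^2\le0.262\lambda^2e^{-\lambda}<1$ and $j\ge k/\sqrt\lambda$. Moreover,
\[(0.262\lambda^2)^{1/\sqrt\lambda}\le\exp\bigl(4\cdot0.262^{1/4}/e\bigr)<2.87,\]
and $\lambda e^{-\sqrt\lambda}<0.52$ for $\lambda\ge6$. Thus $V'(k'V'/k^2)^{j/k}\le0.84\lambda\le0.42L$. So the right side of \eqref{eq:top} also bounds $\mathbb P(|P'|\ge1.199k)$.

On $E_k$ we have $e^Z\le e^{\bl+2.2}e^{k(\lambda+2)}\le5.5D\,e^{k(\lambda+2)}$. Also $0.454Le^\lambda\le0.92D$. By \eqref{eq:stir},
\[I_k\le5.5D\cdot6.2\,e^2\,\frac{k\,(0.92D)^k}{k!}.\]
These levels therefore contribute at most $240D^2e^{0.92D}$.

If there is any exceptional level, then $D>3000$, and the two contributions add up to less than $e^D$.
\end{proof}

\subsection{The last level}
\begin{lemma}\label{lem:last}
We have $I_*\le3.5\,D^2e^D$.
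\end{lemma}

\begin{proof}
By Lemma~\ref{lem:sup} and \eqref{eq:step} with $\kappa=\ell/L_0$,
\[y_K\le\bl+1+S\le Y:=\bl+D+4.\]
We may assume that $E_*$ is non-empty, so that $2K+1<S$. The function $e^y/y^{2K}$ is increasing for $y\ge2K$. Hence $e^{y_K}\le e^Y(|P_K|/Y)^{2K}$ on $E_*$. By Lemma~\ref{lem:mom}, with $q=4B_K/Y^2$,
\[I_*\le3.1\,e^{1/5+Y}K!\,q^K\le126\,De^D\,K!\,q^K.\]

We claim that $B_K(S+3)\le Y^2$. If $K$ is ordinary, the left side is at most $D(D+6)$, while $Y\ge D+5.4$. If $K$ is exceptional, then \eqref{eq:exc} gives $B_K\le0.201\lambda_KD\le0.101L_0D$ and $S+3\le7D/L_0$, and the claim follows again.

Consequently $(K+2)q\le2$. By the inequality of the arithmetic and geometric means, $K!\le((K+2)/2)^{K-1}$, and so $K!\,q^K\le q$. If $K$ is ordinary, then $q\le4D/12.1^2$, whence $I_*\le3.45D^2e^D$. If $K$ is exceptional, then $q\le2/3$ and $D>3000$, which is more than enough.
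\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:mean}]
Adding the contributions of $E_0$, of the ordinary levels, of the exceptional levels and of $E_*$, we get
\[\mathbb E\,e^Z\le2.1D+17.2D^2e^D+e^D+3.5D^2e^D\le21D^2e^D.\]
This is \eqref{eq:goal}.
\end{proof}

\section{Sums of $\mu$}\label{sec:mu}

\subsection{From the sum to an integral}
\begin{proposition}[Chirre--Helfgott]\label{prop:perron}
Let $U\ge4\pi$, $x>e^2U$ and $\nu=\pi/(2U)$. Let $W(s)=\nu(\coth\nu s-\tanh\nu)$. Then
\[M(x)=\frac1{2\pi i}\int_{1-iU}^{1+iU}W(s)\frac{x^s}{\zeta(s)}\,ds+O^*\Bigl(\frac{\pi x}{2U}+\frac x{U^2}+2\Bigr).\]
\end{proposition}

This is formula (6.3) in the proof of \cite[Prop.~6.1]{CH}, with $a_n=\mu(n)$ and $\sigma=0$, and with the error bounded as in the lines that follow it. That formula comes before any contour is moved. It needs only the continuity of $1/\zeta(s)$ on $\Re s=1$.

\begin{lemma}\label{lem:W}
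Let $1/2\le\sigma\le1$ and $|t|\le U$. Then $|W(\sigma+it)|\le1/|\sigma+it|$ and $|W(\sigma\pm iU)|\le\nu^2(1-\sigma)$.
\end{lemma}

\begin{proof}
Let $p=\nu\sigma$, $b=\nu|t|\le\pi/2$ and $h=\sinh^2\nu(1-\sigma)\le\frac14\sinh^2\nu$. Then
\[|W(\sigma+it)|^2=\frac{\nu^2}{\cosh^2\nu}\cdot\frac{h+\cos^2b}{\sinh^2p+\sin^2b}.\]
Since $b\cos b\le\sin b$ and $b\le\frac\pi2\sin b$,
\[(p^2+b^2)(h+\cos^2b)\le p^2(1+h)+\sin^2b+b^2h\le\cosh^2\nu\,(\sinh^2p+\sin^2b).\]
This proves the first bound. For the second, take $b=\pi/2$ and use $\sinh y\le y\cosh y$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:main}}
Write $v=\log x$.

\emph{Small $x$.} For $2\le x<3$, we have $M(x)=0$. For $3\le x\le e^{90}$, we use \eqref{eq:CH} and the inequality
\begin{equation}\label{eq:small}
11.39+10^{-10}\sqrt x\le\cE(x).
\end{equation}
For $v\le46$, this holds because $\cE(3)>15$ and $10^{-10}e^{23}<1$. For $46\le v\le90$, each term on the left is at most $\cE(x)/2$. Indeed, $\cE(x)/\sqrt x$ is decreasing there, and exceeds $2\cdot10^{-10}$ at $v=90$.

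\emph{Large $x$.} Let $v\ge90$, and set
\[D=\sqrt{v/2}>6.7,\qquad\delta=\frac1{2D},\qquad U=\min(0.99H,\sqrt x).\]
Then $x^\delta=e^D$ and $\cE(x)=12D^4e^{2D}$. Apply Proposition~\ref{prop:perron}, and move the segment to $\Re s=\theta+\delta$. By $\bZ(\theta,H)$, we cross no pole.

The interval $[100,U]$ can be covered by at most $\log_2U\le D^2/\log2$ intervals $[T,2T]$ contained in it. We use Theorem~\ref{thm:mean} on each of them, and Lemma~\ref{lem:low} on $[0,100]$. By Lemma~\ref{lem:W} and symmetry, the vertical segment contributes at most
\begin{align*}
\frac{x^{\theta+\delta}}\pi\int_0^U\frac{dt}{|\theta+\delta+it|\,|\zeta(\theta+\delta+it)|}
&\le\frac{x^\theta e^D}\pi\Bigl(36\,(2D)^{7/2}+\frac{21D^4e^D}{\log2}\Bigr)\\
&\le9.8\,D^4e^{2D}x^\theta.
\end{align*}

On the horizontal segments, write $\sigma=\theta+\eta$. If $\eta\ge1/13.4$, Lemma~\ref{lem:sup}, applied with $1/13.4$ in place of $\delta$, gives
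\begin{equation}\label{eq:hor}
\frac{x^\sigma}{|\zeta(\sigma\pm iU)|}\le e^{9.7}\,x\sqrt{U/6}.
\end{equation}
If $\delta\le\eta\le1/13.4$, we apply that lemma with $\eta$ in place of $\delta$. The function $x^\eta e^{1/(2\eta)}$ is increasing for $\eta\ge\delta$, and $\theta+1/13.4<1$. So \eqref{eq:hor} holds in this range too. By Lemma~\ref{lem:W}, the horizontal segments contribute at most
\[\frac{\nu^2}{8\pi}\,e^{9.7}\,x\sqrt{U/6}\le\frac{660\,x}{U^{3/2}}\le\frac{0.001\,x}U.\]

Altogether,
\[|M(x)|\le\frac{1.572\,x}U+9.8\,D^4e^{2D}x^\theta+2.\]
Finally, $1.572\,x/U\le1.6\,x/H+1.6\sqrt x$, and $1.6\sqrt x+2\le D^4e^{2D}x^\theta$.\qed

\subsection{Proofs of the corollaries}
Corollary~\ref{cor:uncond} is the case $\theta=1/2$, $H=3\cdot10^{12}$ of Theorem~\ref{thm:main}.

\begin{proof}[Proof of Corollary~\ref{cor:RH}]
RH implies \eqref{eq:RH}, by the case $\theta=1/2$, $H=\infty$. Conversely, \eqref{eq:RH} makes $\sum\mu(n)n^{-s}$ converge for $\Re s>1/2$, and this implies RH.

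The bound on $m(x)$ is immediate for $2\le x<3$. For $3\le x\le e^{90}$, it follows from \eqref{eq:CH} and \eqref{eq:small}. For $x\ge e^{90}$, the function $\cE(u)u^{-1/10}$ is decreasing on $u\ge x$, and so
\[|m(x)|=\Bigl|\frac{M(x)}x-\int_x^\infty\frac{M(u)}{u^2}\,du\Bigr|\le\Bigl(1+\frac1{0.4}\Bigr)\frac{\cE(x)}{\sqrt x}.\qedhere\]
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:78}]
The first assertion is a case of Theorem~\ref{thm:main}. For the second, we bound $v^2|M(x)|/x$ in three ranges of $v=\log x$.

For $22\log10\le v\le98$, \eqref{eq:CH} gives the bound $9.55\cdot10^{-11}v^2+11.39\,v^2e^{-v/2}$. These two terms are below $6.2\cdot10^{-7}$ and $3\cdot10^{-7}$ if $v\le80$. They are below $9.2\cdot10^{-7}$ and $10^{-12}$ if $v\ge80$.

For $98\le v\le1000$, Corollary~\ref{cor:uncond} gives
\[5.4\cdot10^{-13}v^2+3v^4e^{\sqrt{2v}-v/2}\le5.4\cdot10^{-7}+1.8\cdot10^{-7}.\]
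For $v\ge1000$, the first assertion gives $3v^4e^{\sqrt{2v}-v/8}<10^{-20}$.
\end{proof}

\section{Final remarks}\label{sec:final}

\subsection{Where computation is used}
Theorem~\ref{thm:mean} uses no computed zeros or residues. Nor does the proof of Theorem~\ref{thm:main} for $x\ge e^{90}$. For smaller $x$ we quote \eqref{eq:CH}, which remains the better bound there. Our constants were chosen so that every step can be checked with a pocket calculator, and they are not the best that the method can give.

\subsection{What remains open}
The bound \eqref{eq:RH} is still far from the conjectured maximal order $\sqrt x\,(\log\log\log x)^{5/4}$ of $M(x)$; see \cite{Ng}. In particular, we have not lowered the exponent $1/2$ of $\log x$ in \eqref{eq:sound}. In our argument, that exponent comes from the levels $k$ of size about $1/\delta$, at which Lemma~\ref{lem:mom} allows a set of heights of relative measure about $k^{-k}$. To lower it in this way, one would need to replace $k^{-k}$ by $k^{-(1+c)k}$ for some $c>0$. We do not know how to do so.

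\appendix
\section{Estimates on the weight}\label{sec:app}

We prove Lemma~\ref{lem:weight}. Write $z=\delta L=L/(2D)$, $r=u/L$, $r_0=(\log2)/L$ and $a=2\lambda+1$.

\subsection{Part (a)}
Since $\lambda$ is decreasing in $L$, it is enough to bound it at $L=L_0$. There $z=(\log D)/D<0.284$, and
\[e^\lambda\le\frac1z+\frac12+\frac z{12}\le D\Bigl(\frac1{\log D}+\frac{0.524}D\Bigr)\le0.604\,D<e^{\bl}.\]

Let $\phi(y)=e^{-zy}/y$. This function is convex, and $\sum_{j\ge1}\phi(j)=\lambda$. We expand $1/(\cosh y-1)=2\sum_{j\ge1}je^{-jy}$ and integrate term by term:
\begin{align*}
L\,\omega(u)&=\sum_{j\ge0}(j+1)\bigl(\phi(j+r)-\phi(j+2-r)\bigr)\\
&=\frac{2e^{-z}\sinh z(1-r)}{1-e^{-z}}+(1-r)\Bigl(\phi(r)+\sum_{j\ge0}\bigl(\phi(j+1+r)+\phi(j+2-r)\bigr)\Bigr).
\end{align*}
By convexity of $\sinh$, the first term is at most $(1-r)(1+e^{-z})$. By convexity of $\phi$, the last sum is at most $\sum_{j\ge0}(\phi(j+1)+\phi(j+2))=2\lambda-e^{-z}$. Hence $L\omega(u)\le(1-r)(\phi(r)+a)$, as claimed.

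\subsection{Part (b)}
For $L=L_0$ we have $a\le L$, and so $\omega(u)\le(1-r)(1+1/u)$. By \eqref{eq:RS} and partial summation, the sum in (b) is at most $1.04$ times
\[\sqrt2\,(1-r_0)\Bigl(1+\frac1{\log2}\Bigr)+\int_{\log2}^Le^{u/2}\Bigl(1-\frac uL\Bigr)\Bigl(1+\frac1u\Bigr)du.\]
The first term is at most $3.46\,(1-r_0)$. In the integral, write $1+1/u=\frac32+(\frac1u-\frac12)$. The second part is negative for $u>2$, and $\int_{\log2}^2e^{u/2}(\frac1u-\frac12)\,du<0.7$. Also,
\[\frac32\int_{\log2}^Le^{u/2}\Bigl(1-\frac uL\Bigr)du=\frac{6(D-\sqrt2)}L-3\sqrt2\,(1-r_0).\]
Since $3.46+0.7<3\sqrt2$, part (b) follows.

\subsection{Part (c)}
\emph{A bound on $V$.} By \eqref{eq:RS}, any non-increasing $f\ge0$ on $(0,L]$ satisfies
\begin{equation}\label{eq:psum}
\sum_{2\le n\le e^L}\frac{\Lambda(n)}nf(\log n)\le\Bigl(\log2-\frac13\Bigr)f(\log2)+\int_{\log2}^Lf\le\int_0^Lf.
\end{equation}
By part (a),
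\[u\,\omega(u)^2\le\frac{(1-r)^2e^{-2\delta u}}u+\frac{2a(1-r)^2}L+\frac{a^2r(1-r)^2}L.\]
The second term contributes at most $2a/3$ to $V$. The least non-increasing majorant of $r(1-r)^2$ on $[0,1]$ has integral $8/81$, so the third contributes at most $8a^2/81$. The first contributes at most $\log\zeta(1+2\delta)\le\log(1+D)$. By the first inequality in \eqref{eq:psum} and $r_0<0.183$, it also contributes at most
\[0.5191\,(1-r_0)^2+\log\frac1{r_0}-\frac32+2r_0-\frac{r_0^2}2\le\log L-0.435.\]
Therefore
\begin{equation}\label{eq:V}
V\le g(\lambda)+\min\Bigl(\log L,\ \log(1+D)+\frac12\Bigr),\qquad g(\lambda)=\frac13+\frac74\lambda+\frac25\lambda^2.
\end{equation}

\emph{If $\lambda\le6$, then $B\le D$.} From $e^\lambda\le1+1/z$ we get
\begin{equation}\label{eq:BD}
\frac BD\le\frac V{2L}+\frac V{4D}=\frac V{2L}(1+z)\le\frac V{2L(1-e^{-\lambda})}.
\end{equation}
Suppose $\lambda\le3/2$. Then $g(\lambda)<3.86$. By \eqref{eq:V}, $L>3.8$ and $D\ge6.7$, we have $V/(2L)<0.69$ and $V/(4D)<0.24$. So $B\le D$.

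Suppose $3/2\le\lambda\le6$. Since $D\le e^{L/2}$, we have $e^\lambda\le1+2e^{L/2}/L$. This forces $L\ge5\lambda/2$. Otherwise we would have $3.8<L<15$ and $e^{-2L/5}+2e^{L/10}/L>1$; but the left side is convex in $L$, and is less than $1$ at $L=3.8$ and at $L=15$.

By \eqref{eq:V} and \eqref{eq:BD}, it is enough to show that $g(\lambda)+\log L\le2L(1-e^{-\lambda})$. By monotonicity in $L$, we may take $L=5\lambda/2$. Since $5\lambda e^{-\lambda}<1.68$, we need only
\[g(\lambda)+\log(5\lambda/2)-5\lambda+1.68\le0.\]
The left side is convex on $[3/2,6]$, and is less than $-0.3$ at both ends.

\emph{Consequences of $B>D$.} We now know that $\lambda>6$. Hence $z<0.0025$, and
\[e^\lambda\le\frac{1+z}z\le\frac{2.005D}L\le\frac{2.005\,e^{L/2}}L.\]
Thus $L\ge2\lambda+2\log(L/2.005)$. This gives in turn $L>12$, then $L>15.5$, then $L\ge2\lambda+4$. It follows that $D\ge Le^\lambda/2.005>3000$ and $V=4Be^{-\lambda}>L>12$.

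By \eqref{eq:V} and $V>L$, we have $V-\log V\le g(\lambda)$. On the other hand, $0.8\lambda^2-\log(0.8\lambda^2)-g(\lambda)$ is positive at $\lambda=6$ and increasing for $\lambda\ge6$. Hence $V\le0.8\lambda^2$. This proves \eqref{eq:exc}.\qed

\end{document}
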